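\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\tilde v}
\newcommand{\ut}{\tilde u}
\newcommand{\Ut}{\tilde U}
\newcommand{\uu}{\mathfrak u}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Xc}{\mathcal X}
\newcommand{\cut}[1]{\langle #1\rangle}

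\title[The sharp capillarity range for contraction of shocks]{Contraction of viscous-dispersive shocks:\\ The sharp range of capillarity laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B35, 35L67, 76N10}
\keywords{Navier--Stokes--Korteweg system, viscous-dispersive shock, contraction, relative entropy, strong coercivity condition, zero viscosity-capillarity limit}

\begin{document}

\begin{abstract}
We study arbitrarily large perturbations of weak shocks of the one-dimensional Navier--Stokes--Korteweg system with pressure $v^{-\gamma}$, viscosity $bv^{-\alpha}$ and capillarity $cb^2v^{-\beta}$. For every $\gamma\ge1$, $\alpha\ge0$ and $c>0$, we prove that a weighted relative two-velocity entropy is contractive up to a shift if and only if $2\alpha-4\le\beta\le2\alpha-1$. Eun, Kang and Kim had obtained a contraction for $\beta=2\alpha-3$, $c\le9/100$, $\gamma\le5/4$ and $\alpha\le\gamma\le1+\alpha/3$. We also extend their estimate, with their own functional, to all $\gamma\ge1$, $\alpha\ge0$ and $0\le c\le1/4$. For $c=0$, this removes the condition $\alpha\le\gamma\le\alpha+1$ from the Navier--Stokes theory and covers constant viscosity. The estimates are uniform in the zero viscosity-capillarity limit.
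\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Lagrangian mass coordinates, a one-dimensional viscous capillary fluid with specific volume $v>0$ and velocity $u$ is described by the Navier--Stokes--Korteweg (NSK) system
\begin{equation}\label{NSK}
\begin{cases}
v_t-u_x=0,\\
u_t+p(v)_x=\Big(\mu(v)\dfrac{u_x}{v}\Big)_x+\Big(\kappa(v)\Big(-\dfrac{v_{xx}}{v^5}+\dfrac{5v_x^2}{2v^6}\Big)-\dfrac{\kappa'(v)v_x^2}{2v^5}\Big)_x .
\end{cases}
\end{equation}
Throughout the paper, the pressure, viscosity and capillarity are
\begin{equation}\label{laws}
p(v)=v^{-\gamma},\quad \mu(v)=bv^{-\alpha},\quad \kappa(v)=cb^2v^{-\beta},
\qquad \gamma\ge1,\ \ \alpha\ge0,\ \ \beta\in\RR,\ \ b>0,\ \ c\ge0 .
\end{equation}
The modern form of the model is due to Dunn and Serrin \cite{DS}. It includes viscous shallow water with surface tension, $(\gamma,\alpha,\beta)=(2,1,0)$, and viscous quantum fluids, $\beta=-1$. For $c=0$ it is the barotropic Navier--Stokes system.

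Let $(v_\pm,u_\pm)$ satisfy the Rankine--Hugoniot and Lax conditions
\begin{equation}\label{RH}
u_+-u_-=-\sigma(v_+-v_-),\qquad p(v_+)-p(v_-)=\sigma(u_+-u_-),\qquad u_->u_+ .
\end{equation}
A \emph{viscous-dispersive shock} is a traveling wave $\Ut(x-\sigma t)=(\vt,\ut)(x-\sigma t)$ of \eqref{NSK} that connects these states. Its strength is $\e:=|p(v_+)-p(v_-)|$. We ask when a weighted distance between $\Ut$ and an arbitrary solution is nonincreasing in time, after a suitable translation. Such an estimate is unaffected by the rescaling $(\mu,\kappa)\mapsto(\varsigma\mu,\varsigma^2\kappa)$. It therefore survives the zero viscosity-capillarity limit $\varsigma\to0$ studied in \cite{CH,GL}, provided that the admissible $\e$ does not depend on the size of the perturbation.

For the Navier--Stokes system, Kang and Vasseur proved this contraction property for weak shocks, first when $\alpha=\gamma>1$ \cite{KV1} and then when $\gamma>1$ and $0<\alpha\le\gamma\le\alpha+1$ \cite{KV2}. The case $\gamma=1$, $0\le\alpha\le1$ is treated in \cite{EEKO}. Constant viscosity with $\gamma>1$ lies outside these ranges. In that case Zhang and Zhao \cite{ZZ} recently proved time-asymptotic stability for large data, with a bound on the shock strength that depends on the data.

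For the NSK system, small perturbations of weak shocks were studied in \cite{HKKL}. The work closest to ours is that of Eun, Kang and Kim \cite{EKK}. They proved the contraction for large perturbations under the hypotheses
\begin{equation}\label{old}
\kappa=c\mu^2v^3\ \ (\text{that is, }\beta=2\alpha-3),\qquad c\le\frac9{100},\qquad \gamma\le\frac54,\qquad \alpha\le\gamma\le1+\frac\alpha3 .
\end{equation}
We remove the last three hypotheses, and replace the first by
\begin{equation}\label{SC}
2\alpha-4\le\beta\le2\alpha-1 .
\end{equation}
We also show that \eqref{SC} is necessary for the functionals considered here. The range \eqref{SC} is known from the existence theory. It is the range in which the capillary term in the Bresch--Desjardins entropy balance has a sign, and its interior corresponds to the strong coercivity condition of Germain and LeFloch \cite{GL}; see also \cite{ABS}.

\subsection{Main results}
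Set
\[
\nu(v):=\frac{\mu(v)}v,\qquad \omega(v):=\sqrt{\frac{\kappa(v)}{v^5}},\qquad z:=\nu(v)v_x,\qquad w:=\omega(v)v_x,\qquad h:=u-\tau z ,
\]
where $\tau$ is a parameter. A tilde indicates that a quantity is evaluated on the profile. Let $Q'=-p$ and $Q(v|\vt):=Q(v)-Q(\vt)-Q'(\vt)(v-\vt)$. For $0<\tau<1$, we measure the distance between $U=(v,u)$ and $\Ut$ by
\begin{equation}\label{E}
E_\tau(U|\Ut):=Q(v|\vt)+\frac12|h-\tilde h|^2+\frac{\tau(1-\tau)}2|z-\tilde z|^2+\frac12|w-\tilde w|^2 .
\end{equation}
This is the convex combination, with coefficients $1-\tau$ and $\tau$, of the relative energy and the relative Bresch--Desjardins entropy \cite{BD}. Such two-velocity entropies were introduced in \cite{BDZ}, and their relative versions appear in \cite{BNV,BGL}. In the dissipation we use the function
\[
g(v):=\frac{2\sqrt{\gamma b}}{\gamma+\alpha}\,v^{-\frac{\gamma+\alpha}2},\qquad\text{which satisfies}\quad (g')^2=-p'\nu ,
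\]
and we put
\begin{equation}\label{D}
\Dc(U):=\int_\RR\Big(|p(\vt)'|\,E_\tau(U|\Ut)+\big|\partial_\xi\big(g(v)-g(\vt)\big)\big|^2+(1-\tau)\nu(v)\big|\partial_\xi(u-\ut)\big|^2\Big)d\xi .
\end{equation}
Solutions are taken in the class
\[
\Xc_T:=\big\{(v,u):\ v-\vt\in C([0,T];H^2(\RR)),\ \ u-\ut\in C([0,T];H^1(\RR)),\ \ \inf v>0\big\},
\]
which contains the class used in \cite{EKK}. Given a shift $X$, we write $U^X(t,\xi):=U(t,\xi+\sigma t+X(t))$.

\begin{theorem}\label{thm:main}
Assume \eqref{laws} and \eqref{SC}, and let $0<\tau<1$. For each $(v_-,u_-)\in\RR^+\times\RR$ there are constants $\delta_0\in(0,1)$ and $C>0$ with the following property. Let $(v_+,u_+)$ satisfy \eqref{RH}, let $\e/\delta_0<\lambda<\delta_0$, and define the monotone weight
\begin{equation}\label{weight}
a(\xi):=1+\frac\lambda\e\Big(\max\{p(v_-),p(v_+)\}-p(\vt(\xi))\Big)\in[1,1+\lambda].
\end{equation}
For every $T>0$ and every solution $U\in\Xc_T$ of \eqref{NSK} with initial datum $U_0$, there is a shift $X\in C^1([0,T])$ with $X(0)=0$ such that, for $0\le t\le T$,
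\begin{equation}\label{contraction}
\int_\RR aE_\tau(U^X(t)|\Ut)\,d\xi+\delta_0\int_0^t\Dc(U^X(t'))\,dt'\le\int_\RR aE_\tau(U_0|\Ut)\,d\xi=:\Ec_0 .
\end{equation}
Moreover, $|\dot X|\le f_1+f_2$, where
\begin{equation}\label{shiftbound}
\|f_1\|_{L^\infty(0,T)}\le C\frac\e\lambda,\qquad \|f_1\|_{L^2(0,T)}^2\le\frac C\e\,\Ec_0,\qquad \|f_2\|_{L^1(0,T)}\le\frac{2\lambda}{\e^2}\,\Ec_0 .
\end{equation}
\end{theorem}

The theorem covers every $c\ge0$, shallow water with surface tension, and quantum fluids with $0\le\alpha\le3/2$. The quantum fluid with constant viscosity lies at an endpoint of \eqref{SC}.

The functional used in \cite{EKK} is
\[
E^\flat_\tau(U|\Ut):=Q(v|\vt)+\frac12|h-\tilde h|^2,\qquad \tau(1-\tau)=c .
\]
It is defined exactly when $c\le1/4$. Our second result shows that it is contractive throughout this range.

\begin{theorem}\label{thm:flat}
Let $\gamma\ge1$, $\alpha\ge0$ and $\kappa=c\mu^2v^3$ with $0\le c\le1/4$. Let $\tau\in(0,1]$ satisfy $\tau(1-\tau)=c$. Then the conclusions of Theorem \ref{thm:main} hold with $E_\tau$ replaced by $E_\tau^\flat$, and with $u-\ut$ replaced by $h-\tilde h$ in the last term of \eqref{D}.
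\end{theorem}

\begin{remark}
Theorem \ref{thm:flat} contains \cite[Theorem 1.1]{EKK}. Indeed,
\[
v^{\frac{\gamma-\alpha}2}\partial_\xi\big(p(v)-p(\vt)\big)=\sqrt{\gamma/b}\,\Big(\partial_\xi\big(g(v)-g(\vt)\big)+\big(1-(v/\vt)^{\frac{\gamma-\alpha}2}\big)g(\vt)'\Big).
\]
If $0\le\gamma-\alpha\le1$, then $|1-(v/\vt)^{(\gamma-\alpha)/2}|^2\le CQ(v|\vt)$, so the dissipation in \cite{EKK} is bounded by $C\Dc$. The choice $c=0$, $\tau=1$ extends the contraction estimates of \cite{KV1,KV2,EEKO} to all $\gamma\ge1$ and $\alpha\ge0$.
\end{remark}

Outside \eqref{SC}, no choice of weight or shift makes $E_\tau$ contractive.

\begin{theorem}\label{thm:sharp}
Assume \eqref{laws} with $c>0$, let $0<\tau<1$, and suppose that \eqref{SC} fails. Let $\Ut$ be a viscous-dispersive shock, and let $a$ be any Lipschitz function with $\inf a>0$ and $a'\in L^1(\RR)$. Then there is a smooth datum $U_0$, with $\inf v_0>0$ and equal to a translate of $\Ut$ outside a compact set, such that every solution $U\in\Xc_T$ with this datum satisfies
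\[
\inf_{X\in\RR}\int_\RR aE_\tau\big(U(t,\cdot+X)|\Ut\big)\,d\xi\ \ge\ \int_\RR aE_\tau(U_0|\Ut)\,d\xi+\frac t2
\]
for all sufficiently small $t>0$.
\end{theorem}

Finally, we state a consequence for the zero viscosity-capillarity limit. Let $\bar U(\xi)=(v_\pm,u_\pm)$ for $\pm\xi>0$, so that $\bar U(x-\sigma t)$ is the Riemann shock of the Euler system. We normalize the profile by $2p(\vt(0))=p(v_-)+p(v_+)$.

\begin{corollary}\label{cor:limit}
In the setting of Theorem \ref{thm:main}, let $\e<\delta_0^2/2$. For $\varsigma>0$, let $U^\varsigma\in\Xc_T$ solve \eqref{NSK} with $(\mu,\kappa)$ replaced by $(\varsigma\mu,\varsigma^2\kappa)$. Let $\Ec^\varsigma$ be the integral over $\RR$ of $E_\tau(U^\varsigma(0)|\Ut(\cdot/\varsigma))$, formed with these coefficients. Then
\[
\big\|U^\varsigma(t)-\bar U(\cdot-\sigma t)\big\|_{L^1(\RR)+L^2(\RR)}\le C\Big(\sqrt{(1+\e t)\,\Ec^\varsigma}+\Ec^\varsigma+\varsigma\Big),\qquad 0\le t\le T,
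\]
with $C$ independent of $\varsigma$, $\e$ and $T$. In particular, if $\Ec^\varsigma\to0$ as $\varsigma\to0$, then $U^\varsigma$ converges strongly to the Riemann shock.
\end{corollary}

\begin{remark}
(1) We keep the assumption that the shock is weak. For $c=0$ and $\alpha=\gamma>1$, Blochas and Cheng \cite{BC} showed that the Kang--Vasseur contraction fails for sufficiently strong shocks, for a class of weights that includes \eqref{weight}.

(2) Theorem \ref{thm:sharp} concerns the functionals $E_\tau$. It does not assert that the shock is unstable.

(3) Our estimates hold on any time interval on which the solution exists. We do not address global existence.
\end{remark}

We use the method of $a$-contraction with shifts \cite{KV0}, in the viscous form of \cite{KV1}. The weight, the saturated form of the shift and the nonlinear Poincar\'e inequality all come from \cite{KV1}. Three ingredients account for the larger range.
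\begin{enumerate}[(i)]
\item We cut off the \emph{profile in space}, whereas \cite{KV1,KV2,EKK} truncate the values of $p(v)-p(\vt)$. On an interval that depends on the solution, $v$ is uniformly close to $\vt$. The variation of the profile outside this interval is a small multiple of the dissipation. This removes the relations between $\gamma$ and $\alpha$.
\item We apply the Poincar\'e inequality to an average of the pressure and velocity perturbations, so that both diffusions contribute. This removes the bound on $c$.
\item We write the capillary terms in a variable that turns their indefinite part into an exact derivative, also in the relative setting. This gives the whole range \eqref{SC}, including its endpoints.
\end{enumerate}

Section \ref{sec:trans} puts Theorems \ref{thm:main} and \ref{thm:flat} in a common form. Section \ref{sec:proof} derives them, and Corollary \ref{cor:limit}, from a functional inequality, Proposition \ref{prop:main}. That inequality is proved in Section \ref{sec:prop}, and Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

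\section{Transformation of the system}\label{sec:trans}

Put $n:=\alpha+1$ and $s:=(\beta+5)/2$, so that $\nu=bv^{-n}$ and $\omega=b\sqrt c\,v^{-s}$. The Korteweg stress in \eqref{NSK} equals $-\omega w_x$. Since $v_t=u_x$, we obtain the augmented system (compare \cite{BGL})
\[
u_t+p(v)_x=(\nu u_x-\omega w_x)_x,\qquad z_t=(\nu u_x)_x,\qquad w_t=(\omega u_x)_x .
\]
Consequently, $h_t+p(v)_x=((1-\tau)\nu u_x-\omega w_x)_x$. We distinguish two cases.

\smallskip\noindent\textbf{Case I} (Theorems \ref{thm:main} and \ref{thm:sharp}). Set $\uu:=u$ and
\[
Z:=\big(h,\sqrt{\tau(1-\tau)}\,z,\,w\big),\qquad S:=\big((1-\tau)\nu u_x-\omega w_x,\ \sqrt{\tau(1-\tau)}\,\nu u_x,\ \omega u_x\big).
\]
\noindent\textbf{Case II} (Theorem \ref{thm:flat}). Here $\omega w_x=\tau(1-\tau)\nu z_x$. Set $\uu:=h$, $Z:=h$ and $S:=(1-\tau)\nu h_x$.

\smallskip
We write $Z=(h,Z_\perp)$, where $Z_\perp$ is absent in Case II, and let $\mathbf e_1$ be the first coordinate vector. In both cases,
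\begin{equation}\label{system}
v_t-h_x=\tau z_x,\qquad Z_t+p(v)_x\,\mathbf e_1=S_x .
\end{equation}
For any quantity $f$ we write $[f]:=f-\tilde f$; for example, $[p]=p(v)-p(\vt)$. The functional in either theorem is then
\[
\eta:=Q(v|\vt)+\tfrac12|[Z]|^2 .
\]
With $\vp:=|p(\vt)'|$, the dissipation is $\Dc=G+D_0+D_1$, where
\begin{equation}\label{GD}
G:=\int\vp\,\eta,\qquad D_0:=\int|[g]_\xi|^2,\qquad D_1:=(1-\tau)\int\nu\,|[\uu]_\xi|^2 .
\end{equation}

\begin{remark}
The reflection $(v,u)(t,x)\mapsto(v,-u)(t,-x)$ preserves the system and both functionals, reverses the sign of $\sigma$, and exchanges $v_-$ and $v_+$. In Sections \ref{sec:proof} and \ref{sec:prop} we therefore fix $v_*>0$ and consider only shocks with $\sigma>0$, $v_-<v_+$ and $v_*\in\{v_-,v_+\}$.
\end{remark}

\noindent\textbf{Notation.} Unless indicated otherwise, integrals are taken over $\RR$ with respect to $\xi$. Constants may depend on $\gamma,\alpha,\beta,b,c,\tau$ and $v_*$. In Sections \ref{sec:proof} and \ref{sec:prop} they do not depend on $\e$, $\lambda$, $T$ or $U$. We set
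\[
r:=\frac\e\lambda,\qquad \sigma_*:=\sqrt{-p'(v_*)},\qquad \nu_*:=\nu(v_*),\qquad \Gamma:=\frac{p''(v_*)}{2\sigma_*^5}.
\]
The condition on $\lambda$ in Theorem \ref{thm:main} says that $r,\lambda<\delta_0$. Note that $\e=r\lambda$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:flat}}\label{sec:proof}

\subsection{Preliminaries}
The function $Q$ is uniformly convex on bounded intervals, and $Q(v|\vt)$ grows linearly as $v\to\infty$. Hence, for $\vt$ close to $v_*$ and all $v>0$,
\begin{equation}\label{Q}
\min\{|[v]|^2,|[v]|\}+\min\{|[g]|,1\}^2\le CQ(v|\vt),\qquad |[v]|\le C(\sqrt\eta+\eta).
\end{equation}
The following description of weak shocks is standard. We include the proof because our coefficients are more general than those of \cite{HKKL,EKK}.

\begin{lemma}\label{lem:profile}
For small $\e$, the profile exists, is unique up to translation, and satisfies $\vt'>0$ and $|\sigma-\sigma_*|+|\vt-v_*|\le C\e$. The function $y:=(p(v_-)-p(\vt))/\e$ increases from $0$ to $1$, and
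\begin{equation}\label{jacobian}
\vp=\e y'=\frac{\Gamma\sigma_*^2}{\nu_*}\,\e^2\,y(1-y)\big(1+O(\e)\big).
\end{equation}
Moreover, $|\vt'|\le C\vp$, $|\vt''|+|\vp'|\le C\e\vp$ and $|\vt'''|\le C\e^2\vp$.
\end{lemma}

\begin{proof}
We have $\ut=u_--\sigma(\vt-v_-)$. Integrating the momentum equation gives
\begin{equation}\label{ode}
\omega(\omega\vt')'+\sigma\nu\vt'=p(v_-)-p(\vt)-\sigma^2(\vt-v_-)=(\vt-v_-)(v_+-\vt)\,p_2 ,
\end{equation}
where $p_2$ is the second divided difference of $p$ at $v_-,v_+,\vt$. We claim that \eqref{ode} has a solution with
\begin{equation}\label{slow}
\vt'=(\vt-v_-)(v_+-\vt)\,\Theta(\vt,v_-,v_+),\qquad \Theta\in C^4,\qquad \Theta(v_*,v_*,v_*)=\frac{p''(v_*)}{2\sigma_*\nu_*}.
\end{equation}
For $c=0$ this is immediate. For $c>0$, regard \eqref{ode} as a planar system with parameters $v_\pm$. At $\vt=v_\pm=v_*$, $\vt'=0$, its eigenvalues are $0$ and $-\sigma_*\nu_*/\omega(v_*)^2$. There is thus a $C^6$ center manifold $\vt'=\Psi(\vt,v_-,v_+)$, tangent to $\{\vt'=0\}$. It contains both equilibria, so $\Psi=(\vt-v_-)(v_+-\vt)\Theta$ with $\Theta\in C^4$. Invariance gives $\Theta\,(\omega^2\Psi_v+\omega\omega'\Psi+\sigma\nu)=p_2$, and \eqref{slow} follows.

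All the estimates follow from \eqref{slow}. For uniqueness when $c>0$, note that $(v_-,0)$ is a saddle. Along its other unstable branch $\vt'$ remains negative, because the right side of \eqref{ode} is negative for $\vt<v_-$.
\end{proof}

We will use the nonlinear Poincar\'e inequality of Kang and Vasseur.

\begin{prop}[{\cite[Proposition 3.3]{KV1}}]\label{prop:KV}
For each $C_1>0$ and every sufficiently small $\delta_1>0$, the following holds. If $\int_0^1W^2dy\le C_1$ and $\sqrt{y(1-y)}\,W_y\in L^2(0,1)$, then
\[
\int_0^1\Big((1+\delta_1)W^2+\frac23W^3+\delta_1|W|^3\Big)dy\le\frac1{\delta_1}\Big(\int_0^1(W^2+2W)\,dy\Big)^2+(1-\delta_1)\int_0^1y(1-y)W_y^2\,dy .
\]
\end{prop}

\subsection{Relative entropy method}
The next identity requires neither \eqref{SC} nor a weak shock. We write $p(v|\vt):=[p]-p'(\vt)[v]$.

\begin{lemma}\label{lem:identity}
Let $a$ be Lipschitz with $a'\in L^1$, let $U\in\Xc_T$ be a solution, and let $X\in C^1([0,T])$. Then
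\[
\frac d{dt}\int a\,\eta(U^X)=\dot X\,Y(U^X)+\Rc(U^X),\qquad \Rc:=\Jc+\Pc_1+\Pc_2+\Pc_3,
\]
where
\begin{align*}
Y&:=-\int a'\eta+\int a\big(-p(\vt)'[v]+\tilde Z'\cdot[Z]\big),\\
\Jc&:=\int a'\big([p][h]-\sigma\eta\big)+\sigma\int a\,\vt'\,p(v|\vt),\\
\Pc_1&:=\tau\int(a[p])_\xi\,[z],\qquad\qquad \Pc_2:=-(1-\tau)\int(a[\uu])_\xi\,[\nu\uu_\xi].
\end{align*}
In Case II, $\Pc_3:=0$. In Case I,
\begin{equation}\label{P3}
\Pc_3:=\int(a[u])_\xi\,[\omega w_\xi]-\int(a[w])_\xi\,[\omega u_\xi]-\tau\int(a[z])_\xi\,[\omega w_\xi].
\end{equation}
\end{lemma}

\begin{proof}
We have $\eta_t=-[p]v_t+[Z]\cdot Z_t$ and
\[
-[p]v_\xi+[Z]\cdot Z_\xi=\eta_\xi-p(\vt)'[v]+\tilde Z'\cdot[Z].
\]
The profile satisfies $(\tilde h+\tau\tilde z)'=-\sigma\vt'$ and $\sigma\tilde Z'=p(\vt)'\mathbf e_1-\tilde S'$. Using \eqref{system} in the moving frame, we find
\[
\eta_t=\dot X\big(\eta_\xi-p(\vt)'[v]+\tilde Z'\cdot[Z]\big)+\big(\sigma\eta-[p][h]\big)_\xi+\sigma\vt'p(v|\vt)-\tau[p][z]_\xi+[Z]\cdot[S]_\xi .
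\]
Multiply by $a$ and integrate by parts. Since $h+\tau z=u$, the term $-\int(a[Z])_\xi\cdot[S]$ equals $\Pc_2+\Pc_3$. The computation is justified by mollification in time, because $([v],[Z])\in C([0,T];H^1)\cap C^1([0,T];H^{-1})$.
\end{proof}

\subsection{The weight function and the shift}
The weight \eqref{weight} is
\[
a=1+\lambda y,\qquad\text{so that}\qquad a'=\vp/r .
\]
Let $\delta_0$ and $C_0$ be the constants of Proposition \ref{prop:main} below, and set
\[
\Phi:=\max\Big\{-1,\min\Big\{1,\frac Y{\e r}\Big\}\Big\},\qquad P:=(\Rc+\delta_0\Dc)_+ .
\]
We define the shift by
\begin{equation}\label{shift}
\dot X=-2\,\Phi(U^X)\Big(C_0r+\frac{P(U^X)}{\e r}\Big),\qquad X(0)=0 .
\end{equation}
For $U\in\Xc_T$, the right side is a continuous function of $(t,X)\in[0,T]\times\RR$. It is also bounded, because each integrand contains either a factor $O(\vp)$ or a product of two derivatives that are bounded in $L^2$. Peano's theorem gives a solution $X\in C^1([0,T])$.

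\subsection{Main proposition}

\begin{prop}\label{prop:main}
Consider Case I under \eqref{SC}, or Case II. There are $\delta_0\in(0,1)$ and $C_0>0$ such that the following holds for $r,\lambda<\delta_0$. If $[v]\in H^2$, $[u]\in H^1$, $\inf v>0$ and $|Y(U)|\le\e r$, then
\[
\Rc(U)+\delta_0\Dc(U)\le\frac{C_0}\e\,Y(U)^2 .
\]
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:flat}]
Since $\Phi Y\ge\e r\Phi^2$, equation \eqref{shift} gives $\dot XY\le-2\Phi^2(C_0\e r^2+P)$. When $|\Phi|<1$, Proposition \ref{prop:main} gives $P\le C_0\e r^2\Phi^2$. Thus, whether or not $|\Phi|<1$,
\[
P\le\Phi^2(C_0\e r^2+P),\qquad P|\Phi|\le C_0\e r^2|\Phi|+P\Phi^2 .
\]
By Lemma \ref{lem:identity} and the first inequality,
\[
\frac d{dt}\int a\,\eta(U^X)+\delta_0\Dc(U^X)\le\dot XY+P\le-\Phi^2(C_0\e r^2+P).
\]
This proves \eqref{contraction}, together with $\int_0^T\Phi^2(C_0\e r^2+P)\,dt\le\Ec_0$. By the second inequality, $|\dot X|\le f_1+f_2$ with $f_1=4C_0r|\Phi|$ and $f_2=2P\Phi^2/(\e r)$. This proves \eqref{shiftbound}.
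\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
Take $\lambda=2\e/\delta_0$. Apply Theorem \ref{thm:main} to $U^\varsigma(\varsigma t,\varsigma x)$, and put $X^\varsigma(t)=\varsigma X(t/\varsigma)$. After scaling back, \eqref{contraction}, \eqref{Q} and \eqref{shiftbound} give
\begin{gather*}
\big\|U^\varsigma(t,\cdot+\sigma t+X^\varsigma(t))-\Ut(\cdot/\varsigma)\big\|_{L^1+L^2}\le C\big(\sqrt{\Ec^\varsigma}+\Ec^\varsigma\big),\\
\e|X^\varsigma(t)|\le C\big(\sqrt{\e t\,\Ec^\varsigma}+\Ec^\varsigma\big).
\end{gather*}
It remains to note that $\|\Ut(\cdot/\varsigma)-\bar U\|_{L^1}\le C\varsigma$ by \eqref{jacobian}, and that $\|\bar U(\cdot-X)-\bar U\|_{L^1}\le C\e|X|$.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:prop}

Fix $U$ as in the proposition. We may assume that $G>0$, since otherwise $U=\Ut$. The proof involves a threshold $\delta\in(0,v_*/4)$, which is chosen in Section \ref{sec:end}. Constants $C$ may depend on $\delta$, while constants $C_*$ do not. The parameters $r$ and $\lambda$ are small in terms of $\delta$; in particular, $\e\le\delta$ and $|\vt-v_*|\le\delta$.

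\subsection{Weighted inequalities}
We first record some consequences of \eqref{jacobian}. The estimate \eqref{hardy} in the proof is a form of the integration lemmas recalled in \cite[Section 3.1]{EKK}.

\begin{lemma}\label{lem:GN}
Let $f$ be bounded, with $f_\xi\in L^2$. Then
\begin{equation}\label{lady}
\|\vp f^4\|_\infty+\e\int\vp f^4\le C_*\Big(\int\vp f^2\Big)\Big(\int\vp f^2+\int f_\xi^2\Big).
\end{equation}
If $f(\xi_0)=0$ at a point where $\frac14\le y(\xi_0)\le\frac34$, then
\begin{gather}
\e^2\int\vp f^2\le C_*\int\vp f_\xi^2,\label{poincare}\\
\big\|\vp|f|^{m+2}\big\|_\infty+\e\int\vp|f|^{m+2}\le C_m\Big(\int f_\xi^2\Big)\int_{\{f\ne0\}}\vp|f|^m\qquad(m\ge0).\label{raise}
\end{gather}
\end{lemma}

\begin{proof}
Let $\frac14\le y(\xi_0)\le\frac34$. For $\xi_0\le\xi'\le\xi$, \eqref{jacobian} gives $\vp(\xi)\le C_*\vp(\xi')$ and
\[
\e\int_{\xi'}^\infty\vp=\e^2(1-y(\xi'))\le C_*\vp(\xi').
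\]
The symmetric statements hold to the left of $\xi_0$. By the fundamental theorem of calculus and Fubini's theorem, every locally absolutely continuous function $H$ satisfies
\begin{equation}\label{hardy}
\|\vp H\|_\infty+\e\int\vp|H|\le C_*\e^2|H(\xi_0)|+C_*\int\vp|H_\xi| .
\end{equation}
The choice $H=f^2$ gives \eqref{poincare}. For $H=|f|^{m+2}$, we use
\[
\int\vp|f|^{m+1}|f_\xi|\le\big\|\vp|f|^{m+2}\big\|_\infty^{1/2}\Big(\int_{\{f\ne0\}}\vp|f|^m\Big)^{1/2}\|f_\xi\|_2
\]
and Young's inequality to obtain \eqref{raise}. For \eqref{lady}, take $m=2$ and choose $\xi_0$ so that $\e f(\xi_0)^2\le2\int\vp f^2$.
\end{proof}

\subsection{Spatial cutoff of the profile}
As in \cite{KV1}, the bound on $Y$ forces $G$ to be small. By \eqref{Q} and $\int\vp=\e$,
\[
\frac Gr\le|Y|+C_*\int\vp(\sqrt\eta+\eta)\le\e r+C_*\sqrt{\e G}+C_*G .
\]
For small $r$, this yields
\begin{equation}\label{Gsmall}
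G\le C_*\e r^2 .
\end{equation}

Next, \eqref{lady} and \eqref{Q}, applied to $f=\min\{|[g]|,1\}$, give
\begin{equation}\label{f4}
\|\vp f^4\|_\infty+\e\int\vp f^4\le C_*G(G+D_0).
\end{equation}
In view of \eqref{jacobian}, there is a constant $C_\delta$ such that
\[
|[v]|\le\delta\quad\text{wherever}\quad\min\{y,1-y\}\ge\vartheta:=C_\delta\,\e^{-2}G(G+D_0).
\]
Fix a smooth $\chi_0\colon\RR\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. If $\vartheta<1/8$, set
\[
K:=\{\vartheta\le y\le1-\vartheta\},\qquad I:=\{2\vartheta\le y\le1-2\vartheta\},\qquad \chi:=\chi_0\Big(\frac y\vartheta\Big)\chi_0\Big(\frac{1-y}\vartheta\Big).
\]
If $\vartheta\ge1/8$, set $K=I=\emptyset$ and $\chi=0$. In either case, $\chi=1$ on $I$, $\chi=0$ on $K^c$, and
\[
|\chi'|\le C\e\one_{K\setminus I},\qquad |[v]|\le\delta\ \text{ and }\ \frac{v_*}2<v<2v_*\ \text{ on }K .
\]
For any quantity $f$, we write
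\[
\cut f:=f-\chi\tilde f .
\]
For example, $\cut{u_\xi}=u_\xi-\chi\ut'$.

All error terms will be compared with
\[
\Nc:=G+\frac{G_s}r+D_0+D_1+D_2,\qquad
G_s:=\int_{I^c}\vp\,\eta+\frac12\int_I\vp\Big(\Big|[h]-\frac{[p]}\sigma\Big|^2+|[Z_\perp]|^2\Big).
\]
Here $D_2\ge0$ is the capillary dissipation defined in \eqref{D2}; we set $D_2=0$ in Case II and when $c=0$. Note that $G_s\le C_*G$ and $G_s\le r\Nc$. We write $o(\Nc)$ for any quantity whose ratio to $\Nc$ tends to zero as $(r,\lambda)\to(0,0)$, uniformly in $U$, for fixed $\delta$.

The main property of the cutoff follows from the definition of $\vartheta$ and \eqref{Gsmall}:
\begin{equation}\label{exterior}
\|\vp\|_{L^\infty(I^c)}+\e\int_{I^c}\vp\le C\e^2\vartheta\le CG\Nc,\qquad\text{hence}\qquad\int_{I^c}\vp\le Cr^2\Nc .
\end{equation}

To handle small values of $v$, set
\[
F:=\big(g(v)-g(v_*/2)\big)_+,\qquad \Omega:=\{F>0\}=\{v<v_*/2\}\subset K^c .
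\]
Since $\gamma\ge1$ and $\alpha\ge0$,
\begin{equation}\label{growth}
p(v)+\nu(v)+g(v)^2\le C(1+F^2).
\end{equation}
On $\Omega$ we have $\eta\ge1/C$. Therefore $\int_\Omega\vp\le CG$ and $\int F_\xi^2\le2D_0+C\int_\Omega\vp^2\le C\Nc$. By \eqref{Gsmall}, there is a point $\xi_0$ with $\frac14\le y(\xi_0)\le\frac34$ and $\eta(\xi_0)\le C_*r^2$. In particular, $\xi_0\notin\Omega$. Applying \eqref{raise} with $m=0$ and $m=2$, we get
\begin{equation}\label{F}
\|\vp F^2\|_\infty+\e\int\vp F^2\le CG\Nc,\qquad \int\vp F^4\le C\e^{-2}G\Nc^2 .
\end{equation}

We collect three consequences. First, define
\[
e:=\vp\big(|[v]|\one_K+(1+F)\one_{I^c}\big).
\]
Since $\vp\le C\e^2$, the bounds \eqref{Gsmall}, \eqref{exterior} and \eqref{F} give
\begin{equation}\label{e}
\int_{I^c}\vp(1+F^2+\eta)\le Cr\Nc,\qquad \int e^2\le C\e^2\Nc .
\end{equation}
Second,
\begin{equation}\label{supF}
r^{-2}\big\|\vp(1+F^2)\big\|_\infty\min\{\e r^2,\Nc\}\le C(\lambda^2+\e^2r^2)\Nc=o(\Nc).
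\end{equation}
Third, let $k$ be $[p]$ or a linear combination of the components of $[Z]$. If $|\tilde f|\le C\vp$ and $|\tilde f'|\le C\e\vp$, an integration by parts gives
\begin{equation}\label{replace}
\Big|\int(ak)_\xi\big([f]-\cut f\big)\Big|=\Big|\int ak\big((1-\chi)\tilde f\big)'\Big|\le C\e\int_{I^c}\vp(1+F^2+\eta)=o(\Nc).
\end{equation}
By Lemma \ref{lem:profile}, this applies to $f=z$, $\nu\uu_\xi$, $\omega u_\xi$ and $\omega w_\xi$.

\subsection{The parabolic terms}

\begin{prop}\label{prop:par}
We have $\Pc_1=-\tau D_0+o(\Nc)$ and $\Pc_2=-D_1+o(\Nc)$.
\end{prop}

\begin{proof}
\emph{Estimate of $\Pc_1$.} By \eqref{replace}, it suffices to consider $\int(a[p])_\xi\cut z$. On $K$,
\begin{equation}\label{onK}
[p]_\xi=\frac{p'(v)}{g'(v)}[g]_\xi+O(e),\qquad \cut z=\frac{\nu(v)}{g'(v)}[g]_\xi+O(e),
\end{equation}
and $\|a'[p]\|_{L^2(K)}^2\le C\lambda^2G$. Since $p'\nu=-(g')^2$ and $|a-1|\le\lambda$, the integral over $K$ equals $-\int_K|[g]_\xi|^2+o(\Nc)$.

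On $K^c$ the integrand is
\[
-a\,g(v)_\xi^2+a'p(v)z-\big(ap(\vt)\big)'z .
\]
There $g(v)_\xi=[g]_\xi+O(e)$, so the first term contributes $-\int_{K^c}|[g]_\xi|^2+o(\Nc)$. For the other two, we have
\[
|p(v)z|=Cg(v)|g(v)_\xi|,\qquad |z|\one_{\{v\le2v_*\}}=Cv^{\frac{\gamma-\alpha}2}|g(v)_\xi|\one_{\{v\le2v_*\}} .
\]
Both quantities are at most $C(1+F)|g(v)_\xi|$. Their contribution is therefore bounded by
\[
Cr^{-1}\|e\|_2\|g(v)_\xi\|_{L^2(K^c)}\le C\lambda\Nc .
\]
It remains to treat the third term on $\{v>2v_*\}\subset K^c$. Write $z\one_{\{v>2v_*\}}=\Pi_\xi$, where $\Pi=(\int_{2v_*}^v\nu)_+\le C\eta$. Since $|(ap(\vt))''|\le C\lambda\vp$, an integration by parts bounds this contribution by $C\lambda G$.

\emph{Estimate of $\Pc_2$.} If $\tau=1$ there is nothing to prove, so let $\tau<1$. By \eqref{replace}, we may replace $[\nu\uu_\xi]$ by $\cut{\nu\uu_\xi}$. By \eqref{growth},
\[
\cut{\nu\uu_\xi}=\nu[\uu]_\xi+(\nu-\chi\tilde\nu)\tilde\uu'=\sqrt\nu\,\big(\sqrt\nu\,[\uu]_\xi+O(e)\big).
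\]
Moreover, $\sqrt\nu\,(a[\uu])_\xi=a\sqrt\nu\,[\uu]_\xi+a'\sqrt\nu\,[\uu]$, and \eqref{Gsmall} and \eqref{supF} give
\[
\int|a'|^2\nu[\uu]^2\le Cr^{-2}\|\vp\nu\|_\infty G=o(\Nc).
\]
The claim follows from \eqref{e} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The capillary terms}\label{sec:cap}
In this subsection we are in Case I with $c>0$; otherwise $\Pc_3=D_2=0$. Define
\begin{equation}\label{k}
\ell:=\frac{n+2s+1}3,\qquad k_1:=\ell-s=\frac{2\alpha-1-\beta}6,\qquad k_2:=\ell-n=\frac{\beta-2\alpha+4}3 .
\end{equation}
Then $2k_1+k_2=1$, and \eqref{SC} says that $k_1,k_2\ge0$. Put
\[
\zeta:=v^{-\ell}v_\xi,\qquad \psi:=\cut\zeta\in H^1,\qquad A:=v^\ell\psi_\xi,\qquad B:=v^{2\ell-1}\psi^2 ,
\]
so that $w=b\sqrt c\,v^{k_1}\zeta$ and $z=bv^{k_2}\zeta$. Since $\nu\omega^2=cb^3v^{1-3\ell}$,
\begin{equation}\label{algebra}
\nu\omega^2AB=cb^3\psi^2\psi_\xi,\qquad \nu\omega^2A^2=cb^3v^{1-\ell}\psi_\xi^2,\qquad \omega^2B=cb^2v^{-k_2}\psi^2 .
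\end{equation}
The first identity is the reason for the choice of $\ell$. It is a relative version of the integration by parts that underlies the coercivity condition of \cite{GL,ABS}. The capillary dissipation is
\begin{equation}\label{D2}
D_2:=\int\nu\omega^2\big(A^2+k_1k_2B^2\big).
\end{equation}

We also set
\[
\eta^\circ:=\eta+(v^{2k_1}+v^{2k_2})\psi^2,\qquad G^\circ:=\int\vp\,\eta^\circ,\qquad L:=\frac\vp r\sqrt{\eta^\circ}+\vp\one_{I^c},\qquad \Lambda:=\frac{\omega^2}\nu .
\]
The functions $b\sqrt c\,v^{k_1}\psi-[w]$ and $bv^{k_2}\psi-[z]$ are bounded by $C\vp(|[v]|\one_K+\one_{I^c})$. Hence, using \eqref{Gsmall} and \eqref{exterior},
\begin{equation}\label{Gcirc}
\eta^\circ\le C(\eta+\vp^2\one_{I^c}),\qquad G^\circ\le C\min\{\e r^2,\Nc\}.
\end{equation}

\begin{lemma}\label{lem:Lambda}
Let $j_0:=\max\{s-1,\alpha\}$. Then
\begin{align}
\|\vp v^{-j}\|_{L^\infty(\Omega)}+\e\int_\Omega\vp v^{-j}&\le C\e^{-2}G\Nc &&(0\le j\le2j_0+n),\label{power1}\\
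\int_\Omega\vp v^{-j}&\le CG+C\e^{-4}G\Nc^2 &&(0\le j\le2j_0+2n).\label{power2}
\end{align}
Moreover, $\int\Lambda L^2=o(\Nc)$.
\end{lemma}

\begin{proof}
Let $f=(v^{-j_0}-(v_*/2)^{-j_0})_+$. Then $f(\xi_0)=0$ and $|f_\xi|\le C(|w|+|z|)\one_\Omega\le C\sqrt\eta$. By \eqref{poincare}, with $m=4j_0/(\gamma+\alpha)$,
\[
\int_\Omega\vp F^m\le C\int_\Omega\vp v^{-2j_0}\le C\e^{-2}G .
\]
Since $n\le\gamma+\alpha$, on $\Omega$ we have $v^{-2j_0-n}\le C(1+F^{m+2})$ and $v^{-2j_0-2n}\le C(1+F^{m+4})$. One application of \eqref{raise} to $F$, together with \eqref{exterior}, proves \eqref{power1}. A second application proves \eqref{power2}.

Now $\Lambda=cb\,v^{-(2s-n)}$, where $2s-n=\alpha+3k_2\ge0$. Also $2s-n\le2j_0+n$, because $n\ge1$. Thus $\Lambda$ is bounded outside $\Omega$, and \eqref{power1} applies to it on $\Omega$. Therefore
\begin{align*}
\int\Lambda L^2&\le Cr^{-2}\|\vp\Lambda\|_\infty G^\circ+C\e^2\int_{I^c}\vp\Lambda\\
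&\le Cr^{-2}(\e^2+\e^{-2}G\Nc)G^\circ+C\e^2r^2\Nc+C\e^{-1}G\Nc\le C(\lambda^2+r^2)\Nc .\qedhere
\end{align*}
\end{proof}

The next lemma controls the cubic terms. At the endpoints of \eqref{SC}, the quartic part of $D_2$ vanishes, and a separate argument is needed.

\begin{lemma}\label{lem:cubic}
We have $\displaystyle\Tc:=\frac1r\int\vp|\psi|^3+k_1\int L\,\omega^2B=o(\Nc)$.
\end{lemma}

\begin{proof}
By \eqref{algebra}, $r^{-1}\vp|\psi|^3\le CL\omega^2B$, and so $\Tc\le C\int L\omega^2B$.

\emph{Step 1: the interior of \eqref{SC}.} If $k_1k_2>0$, Lemma \ref{lem:Lambda} gives
\[
\Tc\le C\Big(\int\Lambda L^2\Big)^{1/2}\Big(\int\nu\omega^2B^2\Big)^{1/2}=o(\Nc).
\]

\emph{Step 2: reduction at the endpoints.} Suppose that $k_1k_2=0$. Then $\psi^2\le\eta^\circ$. Put $\varrho:=v^{1-\ell}$ and $M_j:=\int\vp|\psi|^j$. If $k_1=0$, then $\varrho=v^{-n}$ and $j_0=n$. If $k_2=0$, then $\varrho=v^{-\alpha}$. In both cases,
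\[
\varrho\le C(1+F^2),\qquad \int\varrho\,\psi_\xi^2\le C\Nc .
\]
If $k_1=0$, then $\Tc=M_3/r$. If $k_2=0$, then \eqref{algebra}, \eqref{Gcirc} and \eqref{e} give
\begin{equation}\label{T4}
\Tc\le C\int L\psi^2\le Cr^{-1}(G^\circ M_4)^{1/2}+Cr\Nc .
\end{equation}

Assume for now that $\ell>1$, so that $\psi=\varrho_\xi/(1-\ell)+O(\vp)$. Substitute this for one factor $\psi$ in $M_j$ and integrate by parts. For $j=3,4$, we obtain
\[
M_j\le C\int\vp\varrho|\psi|^{j-2}|\psi_\xi|+C\e\int\vp(1+\varrho)|\psi|^{j-1}.
\]
Since $1+\varrho\le C+\varrho\one_\Omega$, Young's inequality yields
\begin{equation}\label{Mj}
M_j\le C\int\vp\varrho|\psi|^{j-2}|\psi_\xi|+C\e^{j-2}G^\circ+C\e^j\int_\Omega\vp\varrho^j .
\end{equation}

\emph{Step 3: $k_1=0$.} Here $\ell=n+1>1$. Use \eqref{Mj} with $j=3$, and \eqref{power1} with the exponent $3n=2j_0+n$. By \eqref{supF} and \eqref{Gcirc},
\[
\Tc\le C\big(r^{-2}\|\vp\varrho\|_\infty G^\circ\Nc\big)^{1/2}+C\lambda G^\circ+Cr^{-1}G\Nc=o(\Nc).
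\]

\emph{Step 4: $k_2=0$ and $\alpha>0$.} Here $\ell=n>1$. For $j=4$, the first term in \eqref{Mj} is at most $CM_4^{1/2}(\|\vp\varrho\|_\infty\Nc)^{1/2}$. Since $4\alpha\le2j_0+2n$, the bounds \eqref{F} and \eqref{power2} give $M_4\le C(\e^2\Nc+G\Nc^2)$. Hence $r^{-2}G^\circ M_4\le C(\lambda^2+\e^2r^2)\Nc^2$, and \eqref{T4} applies.

\emph{Step 5: $k_2=0$ and $\alpha=0$.} Now $\varrho=1$ and $b\psi=[z]+(1-\chi)\tilde z$. Thus $\int\vp\psi^2\le CG_s+C\int_{I^c}\vp\le Cr\Nc$. By \eqref{lady}, $M_4\le C\e^{-1}r\Nc^2$. Hence $r^{-2}G^\circ M_4\le Cr\Nc^2$, and \eqref{T4} applies again.
\end{proof}

\begin{prop}\label{prop:cap}
We have $\Pc_3=-\tau D_2+o(\Nc)$.
\end{prop}

\begin{proof}
Let $e_1:=(e+\vp|\psi|)\one_K$. By \eqref{e} and \eqref{Gcirc}, $\int e_1^2\le C\e^2\Nc$. Insert $\zeta=\psi+\chi\tilde\zeta$ in
\[
w_\xi=b\sqrt c\,\big(v^{k_1}\zeta_\xi+k_1v^{k_1+\ell-1}\zeta^2\big),\qquad z_\xi=b\big(v^{k_2}\zeta_\xi+k_2v^{k_2+\ell-1}\zeta^2\big).
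\]
All terms that contain $\chi$ or $\chi'$ are supported in $K$. We therefore obtain
\begin{align*}
\cut{w_\xi}&=\omega(A+k_1B)+O(e_1),&\cut{z_\xi}&=\nu(A+k_2B)+O(e_1),\\
\cut{\omega w_\xi}&=\omega^2(A+k_1B)+O(e_1),&\cut{\omega u_\xi}&=\omega\cut{u_\xi}+O(e_1).
\end{align*}
In addition, $(a[f])_\xi=a\cut{f_\xi}+O(L)$ for $f=u,z,w$. Since $\sqrt\nu\,\cut{u_\xi}=\sqrt\nu\,[u]_\xi+O(e)$, we also have $\int\nu\cut{u_\xi}^2\le C\Nc$.

By \eqref{replace}, we may replace $[\omega w_\xi]$ and $[\omega u_\xi]$ in \eqref{P3} by $\cut{\omega w_\xi}$ and $\cut{\omega u_\xi}$. The leading parts of the first two integrals are both equal to $\int a\omega^2\cut{u_\xi}(A+k_1B)$, and they cancel. Thus
\begin{align*}
\Big|\Pc_3+\tau\int a\nu\omega^2(A+k_1B)(A+k_2B)\Big|
&\le C\int L\big(\omega|\cut{u_\xi}|+\omega^2|A|+k_1\omega^2B+e_1\big)\\
&\quad+C\int e_1\big(|\cut{u_\xi}|+|A|+B+e_1\big)+o(\Nc).
\end{align*}
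The first integral on the right is at most $C(\int\Lambda L^2)^{1/2}\Nc^{1/2}+\Tc=o(\Nc)$. In the second, the terms without $B$ are at most $C\e\Nc$. For the remaining term, note that $e\le C\vp$ and $|\psi|\le C(|[g]_\xi|+e)$ on $K$. Hence
\[
\int e_1B\le C\int_K\vp(|\psi|^3+\psi^2)\le Cr\Tc+C\e^2\Nc=o(\Nc).
\]
Finally, by \eqref{algebra},
\[
\int a\nu\omega^2(A+k_1B)(A+k_2B)=\big(1+O(\lambda)\big)D_2-\frac{cb^3(k_1+k_2)}3\int a'\psi^3 ,
\]
and the last term is $O(\Tc)$.
\end{proof}

\subsection{The hyperbolic and shift terms}
Let $q:=[p]\one_I$. On $I$ we have $|q|\le C\min\{|[g]|,1\}$, so \eqref{f4} and \eqref{Gsmall} give
\begin{equation}\label{qmoments}
\int\vp q^2\le C_*G,\qquad \int\vp q^4\le C\e^{-1}G\Nc\le Cr^2\Nc,\qquad \int\vp|q|^3\le Cr\sqrt{G\Nc}.
\end{equation}

\begin{prop}\label{prop:hyp}
We have
\begin{gather}
\Jc=\Gamma\int\vp\Big(q^2+\frac2{3r}q^3\Big)-\frac\sigma rG_s+o(\Nc),\label{J}\\
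\Big|Y+\frac1{\sigma_*^2}\int\vp\Big(\frac{q^2}r+2q\Big)\Big|\le C(\lambda+\sqrt r)\sqrt{\e\Nc}.\label{Y}
\end{gather}
\end{prop}

\begin{proof}
\emph{Proof of \eqref{J}.} We begin on $I^c$. Since $0\le p(v|\vt)\le C(1+F^2+\eta)$, the term containing $p(v|\vt)$ is $o(\Nc)$ by \eqref{e}. By \eqref{growth}, \eqref{exterior} and \eqref{F},
\[
\frac1r\int_{I^c}\vp|[p][h]|\le\frac Cr\Big(G_s\int_{I^c}\vp\Big)^{1/2}+\frac Cr\Big(G\int\vp F^4\Big)^{1/2}\le C(\sqrt r+r)\Nc .
\]
The term $-\sigma\int_{I^c}a'\eta$ is the exterior part of $-\sigma G_s/r$.

On $I$, completing the square gives
\[
[p][h]-\sigma\eta=-\frac\sigma2\Big(\Big|[h]-\frac q\sigma\Big|^2+|[Z_\perp]|^2\Big)+\frac{q^2}{2\sigma}-\sigma Q(v|\vt).
\]
Taylor expansion in the pressure variable gives
\[
Q(v|\vt)=\frac{q^2}{2|p'(\vt)|}-\frac{p''(\vt)}{3|p'(\vt)|^3}q^3+O(q^4),\qquad p(v|\vt)=\frac{p''(\vt)}{2|p'(\vt)|^2}q^2+O(|q|^3).
\]
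Since $\vt'=\vp/|p'(\vt)|$, it follows that
\[
\frac{q^2}{2\sigma}-\sigma Q(v|\vt)=\frac23\Gamma q^3+O(\e q^2+q^4),\qquad \sigma a\vt'p(v|\vt)=\Gamma\vp q^2+O\big(\vp(\lambda q^2+|q|^3)\big).
\]
Recall that $a'=\vp/r$. By \eqref{qmoments}, the errors contribute at most $C(\lambda+r)\Nc$.

\emph{Proof of \eqref{Y}.} On $I$, let $d:=|[h]-q/\sigma|+|[Z_\perp]|$, so that $\int_I\vp d^2\le CG_s$. Using $\tilde h'=-\vp/\sigma_*+O(\e\vp)$, we find on $I$ that
\begin{gather*}
\eta=\frac{q^2}{\sigma_*^2}+O(\e q^2+|q|^3+d|q|+d^2),\\
a\big(\vp[v]+\tilde Z'\cdot[Z]\big)=-\frac{2\vp q}{\sigma_*^2}+O\big(\vp(\lambda|q|+q^2+d)\big).
\end{gather*}
By \eqref{Q}, the contribution of $I^c$ to $Y$ is at most $C(G_s/r+\sqrt{\e G_s})$. Since $G_s\le CG$, the left side of \eqref{Y} is bounded by
\[
\frac Cr\Big(\e G+r\sqrt{G\Nc}+\sqrt{GG_s}\Big)+C\Big(\lambda\sqrt{\e G}+G+\sqrt{\e G_s}\Big).
\]
We conclude using $\sqrt G\le Cr\sqrt\e$, $G\le\Nc$ and $G_s\le r\Nc$.
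\end{proof}

\subsection{Conclusion of the proof}\label{sec:end}

\emph{Step 1: an average of pressure and velocity.}
If $I=\emptyset$, set $\bar q=0$. Otherwise, the mean value theorem provides points $\xi_1,\xi_2$ such that
\[
\vartheta\le y(\xi_1)\le2\vartheta,\qquad \vartheta\le1-y(\xi_2)\le2\vartheta,\qquad \eta(\xi_1),\,\eta(\xi_2)\le\frac{G_s}{\e\vartheta}.
\]
Then $I\subset[\xi_1,\xi_2]\subset K$. Define
\[
\bar q:=\tau[p]+(1-\tau)\sigma[\uu]\quad\text{on }[\xi_1,\xi_2],
\]
and extend $\bar q$ continuously by constants. Let $W:=\bar q/r$, regarded as a function of $y\in(0,1)$.

On $I$ we have $|\bar q-q|\le C_*(|[h]-q/\sigma|+|[Z_\perp]|)$. On $[\xi_1,\xi_2]\setminus I$ we have $\bar q^2\le C_*\eta$. On each of the two remaining half-lines, $\bar q^2\le C_*G_s/(\e\vartheta)$, and the integral of $\vp$ is at most $2\e\vartheta$. Therefore
\begin{equation}\label{qbar}
\int\vp(\bar q-q)^2\le C_*G_s .
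\end{equation}
Since $\vp\,d\xi=\e\,dy$, this and \eqref{Gsmall} give
\begin{equation}\label{WL2}
\int_0^1W^2dy\le C_1,\qquad G\le C_*\Big(\int\vp q^2+G_s\Big)\le C_*\Big(\e r^2\int_0^1W^2dy+G_s\Big),
\end{equation}
where $C_1$ does not depend on $\delta$.

\emph{Step 2: the two diffusions.}
On $K$, both $\nu(v)/|p'(v)|$ and $\nu(v)/\sigma^2$ are at least $(1-C_*\delta)\nu_*/\sigma_*^2$. By \eqref{onK}, \eqref{e} and the convexity of the square,
\[
\tau D_0+D_1\ge(1-C_*\delta)\frac{\nu_*}{\sigma_*^2}\int\bar q_\xi^2-o(\Nc).
\]
In particular, $\int\bar q_\xi^2\le C\Nc$ for small $\delta$. Changing variables with \eqref{jacobian}, we obtain
\begin{equation}\label{diffusion}
\tau D_0+D_1\ge(1-C_*\delta)\,\Gamma\e r^2\int_0^1y(1-y)W_y^2\,dy-o(\Nc).
\end{equation}

\emph{Step 3: replacing $q$ by $\bar q$.}
By \eqref{lady}, $\int\vp\bar q^4\le C\e^{-1}G\Nc\le Cr^2\Nc$. Together with \eqref{qmoments} and \eqref{qbar}, this gives
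\[
\int\vp|\bar q-q|\le C\sqrt{\e G_s},\qquad \int\vp|\bar q^2-q^2|\le C\sqrt{GG_s},\qquad \frac1r\int\vp|\bar q^3-q^3|\le C\sqrt{G_s\Nc}.
\]
Since $G_s\le r\Nc$ and $G\le C\e r^2$, Proposition \ref{prop:hyp} becomes
\begin{gather}
\Jc=\Gamma\e r^2\int_0^1\Big(W^2+\frac23W^3\Big)dy-\frac\sigma rG_s+o(\Nc),\label{JW}\\
\e r^2\Big(\int_0^1(W^2+2W)\,dy\Big)^2\le\frac{C_*}\e Y^2+o(\Nc).\label{YW}
\end{gather}

\emph{Step 4: choice of the constants.}
Fix $\delta_1\in(0,1)$ such that Proposition \ref{prop:KV} holds with the constant $C_1$ of \eqref{WL2}. Then fix $\delta$ so small that $(1-\delta_1/2)(1-C_*\delta)\ge1-\delta_1$, with $C_*$ as in \eqref{diffusion}. By Propositions \ref{prop:par} and \ref{prop:cap},
\[
\Rc=\Jc-\tau D_0-D_1-\tau D_2+o(\Nc).
\]
We insert \eqref{JW}, apply Proposition \ref{prop:KV}, and use \eqref{diffusion} and \eqref{YW}. The result is
\[
\Rc\le\frac{C_0}\e Y^2-\delta_1\Gamma\e r^2\int_0^1W^2dy-\frac\sigma rG_s-\frac{\delta_1}2(\tau D_0+D_1)-\tau D_2+o(\Nc).
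\]
By \eqref{WL2}, the negative terms add up to at most $-2c_0\Nc$, for some $c_0>0$ independent of $r$, $\lambda$ and $U$. Finally, choose $\delta_0\le c_0$ so small that the term $o(\Nc)$ is at most $c_0\Nc$ whenever $r,\lambda<\delta_0$. Since $\Dc\le\Nc$, Proposition \ref{prop:main} follows. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We work in Case I and keep the exponents \eqref{k}. Since \eqref{SC} fails, $k_1k_2<0$. The end states are hyperbolic equilibria of \eqref{ode}, so the derivatives of the profile decay exponentially. Constants in this section may depend on $\Ut$ and $a$.

\subsection{A function with negative capillary dissipation}
The fact proved in this subsection is known from the study of the coercivity condition; see \cite{GL,ABS}. For a smooth positive function $v$ that is constant outside a compact set, put $\Kc(v):=\int\omega\,z_\xi w_\xi$. The algebra of Section \ref{sec:cap}, with $\chi=0$, holds for every $\beta$ and gives
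\[
\Kc(v)=cb^3\int\big(v^{1-\ell}\zeta_\xi^2+k_1k_2\,v^{\ell-1}\zeta^4\big).
\]
We claim that $\Kc(V)<0$ for some $V$ that equals $1$ outside a compact set. Fix $\phi\in C_c^\infty(\RR;[0,1])$ with $\phi=1$ on $[-1,1]$.

If $\ell=1$, take $V=\exp(R\phi)$. Then $\zeta=R\phi'$, and the quartic term dominates for large $R$.

If $\ell\ne1$, define $V$ by
\[
V^{1-\ell}=\varrho:=\phi\sqrt{\xi^2+\theta^2}+1-\phi ,\qquad 0<\theta<1,
\]
so that $\zeta=\varrho'/(1-\ell)$. As $\theta\to0$, the integral $\int\varrho(\varrho'')^2$ stays bounded, because
\[
\int_{-1}^1\theta^4(\xi^2+\theta^2)^{-5/2}d\xi\le\int(1+\xi^2)^{-5/2}d\xi .
\]
On the other hand,
\[
\int\frac{(\varrho')^4}\varrho\ge\int_{-1}^1\xi^4(\xi^2+\theta^2)^{-5/2}d\xi\to\infty .
\]
This proves the claim. By homogeneity, $\Kc(\vt(0)V)<0$ as well.

\subsection{Growth for every shift}
For large $N$, take
\[
v_0(x):=\vt(x)V(Nx),\qquad u_0:=\ut .
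\]
We evaluate $\Rc$ on $U_0(\cdot+X)$ for an arbitrary $X\in\RR$. The oscillation is supported in an interval of length $O(1/N)$ around $\xi=-X$. On this interval, $z,w=O(N)$ and $z_\xi,w_\xi=O(N^2)$, while $v$, $1/v$, $u$ and $u_\xi$ are bounded. The rest of the line contributes $O(1)$ to $\Rc$, uniformly in $X$, because $a'$ and the derivatives of the profile are bounded and integrable.

Consequently, all terms of $\Rc$ are $O(N^2)$, except for the term $-\tau\int a\,\omega z_\xi w_\xi$ in \eqref{P3}. Freezing $a$ and $\vt$ on the short interval, we obtain
\[
\Rc\big(U_0(\cdot+X)\big)=-\tau\,a(-X)\,\Kc(\vt(0)V)\,N^3+O(N^2),
\]
uniformly in $X$. Since $\inf a>0$, we can fix $N$ such that
\begin{equation}\label{positive}
\Rc\big(U_0(\cdot+X)\big)\ge1\qquad\text{for all }X\in\RR .
\end{equation}

The function $X\mapsto\int aE_\tau(U_0(\cdot+X)|\Ut)$ is continuous. It tends to infinity as $|X|\to\infty$, because $v_-\ne v_+$. After translating $U_0$, which preserves \eqref{positive}, we may assume that its minimum is attained at $X=0$.

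Let $U\in\Xc_T$ be a solution with this datum. Then $U(t)-U_0\to0$ in $H^2\times H^1$ as $t\to0$. Hence
\[
\Rc\big(U(t,\cdot+X)\big)-\Rc\big(U_0(\cdot+X)\big)\to0\qquad\text{uniformly in }X .
\]
There is thus $t_0>0$ such that $\Rc(U(t,\cdot+X))\ge1/2$ for all $t\le t_0$ and all $X$. Lemma \ref{lem:identity}, applied with a constant shift $X$, gives
\[
\int aE_\tau\big(U(t,\cdot+\sigma t+X)|\Ut\big)\ge\int aE_\tau\big(U_0(\cdot+X)|\Ut\big)+\frac t2\ge\int aE_\tau(U_0|\Ut)+\frac t2
\]
for $t\le t_0$. Since $X$ is arbitrary, the theorem follows. \qed

\begin{remark}
A solution with this datum exists for a short time. Indeed, for small $\theta>0$ the pair $(u-\theta w,w)$ satisfies a quasilinear system whose diffusion matrix depends only on $v$. The associated quadratic form is
\[
(\nu-\theta\omega)(x_1^2+\theta x_1x_2)+\theta\omega x_2^2,
\]
which is positive definite for $v$ in a given compact subset of $\RR^+$. This system is coupled to $v_t=u_x$, and the relation $w=\omega(v)v_x$ is preserved in time. The classical energy method for hyperbolic-parabolic systems therefore applies; see \cite{Kaw}.
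\end{remark}

\end{document}
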